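# A short proof of the product formula for the R-matrix of quantum doubles of Nichols algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiono and Yamane expressed the universal R-matrix of the quantum double of a finite-dimensional Nichols algebra of diagonal type as an ordered product of $q$-exponentials. We prove this formula from three short lemmas. We assume only the constructions needed to write it down: the double, the Lusztig isomorphisms and the longest element. The PBW theorem and the duality of PBW bases, on which the earlier proof is built, become corollaries. We also correct a sign.

## 1. Introduction

### Earlier proofs

For $U_q(\mathfrak g)$ the product formula is due to Rosso [R] in type $A$, and to Kirillov–Reshetikhin [KR] and Levendorskii–Soibelman [LS] in general. Khoroshkin–Tolstoy [KT1] and Yamane [Y] treated superalgebras. There are two standard routes.

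* The route of [KR, LS] constructs the quantum Weyl group and computes the coproduct of a rank-one Weyl element. It then combines this with known properties of root vectors and of the longest braid operator.
* Lusztig [L, Ch. 38] proves that PBW monomials are orthogonal, using the braid invariance of the pairing. Tanisaki [T2] gave two shorter proofs of this invariance. Both take the coproduct formula of [KR, LS] as input, and the PBW theorem is still needed afterwards.

For Nichols algebras of diagonal type the formula is the main result of Angiono and Yamane [AY, Theorem 4.9]. We know no other proof in this generality. Their proof uses:

1. the fact that root vectors lie in $U^\pm$ [H], and the PBW theorem [HY2];
2. the Heckenberger–Schneider classification of coideal subalgebras [HS];
3. Angiono's theorem on strongly convex orders [A].

It then describes the coproduct of every PBW monomial, pairs the monomials by a double induction, and computes the constants separately.

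### What is new

We give a proof that uses none of 1–3. It needs no braid relations, rank-two classification, straightening relations, integrable modules or invariance of the pairing. The only value of the pairing that it computes is $\eta(E_i^n,F_i^n)$.

The plan, to compose rank-one twists along a reduced word, is that of [KR, LS]. Such twists are also known for superalgebras [KT2, FTWY]. In our setting a Lusztig isomorphism joins two different algebras, so it is not given by a Weyl element. Two observations make the plan work and make it short.

* The twist formula follows by *projecting the standard intertwining equation of the canonical element onto the degrees $\mathbb Z\alpha_i$* (Lemma 2).
* The *lowest term* of the iterated twist formula shows that root vectors lie in $U^\pm$, and it also identifies the action of the longest element (Lemma 3). These two facts are usually proved by reduction to rank two.

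The whole proof is Section 3. It applies to every finite root system, including that of generic $U_q(\mathfrak g)$. Section 4 deduces the PBW theorem and the duality theorem [AY, Proposition 4.6]. Section 5 proves the other theorem announced in [AY], on highest weight modules. No lemma of [AY] is used.

## 2. Setting and statement

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Put $(n)_q=1+q+\dots+q^{n-1}$. Let $N(q)$ be the least $n\ge1$ with $(n)_q=0$, or $\infty$ if there is none, and set
$$\exp_q(z)=\sum_{0\le n<N(q)}\frac{z^n}{(n)_q!}.$$

Let $I$ be a finite set and $Q=\mathbb Z^I$, with basis $(\alpha_i)$. Put $Q_+=\mathbb N_0^I$, and let $\operatorname{ht}$ be the sum of the coordinates. Let $\chi:Q\times Q\to\Bbbk^\times$ be a bicharacter and $q_{ij}=\chi(\alpha_i,\alpha_j)$. Our three inputs are (D), (T) and (W) below. They are also part of the setup of [AY].

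**(D) The double** ([H, §§4–5], [HY2, §3]). The Hopf algebra $U=U(\chi)$ is generated by $E_i,F_i$ and a group $G=\{K^\alpha L^\beta\}\cong Q\times Q$ of group-like elements. Write $K_i=K^{\alpha_i}$, $L_i=L^{\alpha_i}$ and $U^0=\Bbbk G$. The $E_i$ generate the Nichols algebra $U^+$, and the $F_i$ generate $U^-$. Multiplication $U^+\otimes U^0\otimes U^-\to U$ is bijective.

The algebra $U$ is $Q$-graded, with $|E_i|=\alpha_i=-|F_i|$ and $G$ in degree $0$. For homogeneous $u$,
$$K^\alpha u=\chi(\alpha,|u|)\,uK^\alpha,\qquad uL^\alpha=\chi(|u|,\alpha)\,L^\alpha u. \tag{1}$$
Moreover $[E_i,F_j]=\delta_{ij}(K_i-L_i)$, and
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes L_i+1\otimes F_i.$$

A bilinear form $\eta$ pairs $\sum_\alpha U^+K^\alpha$ with $\sum_\alpha U^-L^\alpha$. In Sweedler notation it satisfies
$$\eta(x,yy')=\eta(x_1,y)\eta(x_2,y'),\qquad \eta(xx',y)=\eta(x',y_1)\eta(x,y_2),$$
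with $\eta(1,1)=1$ and $\eta(E_i,F_j)=-\delta_{ij}$. For $x\in U^+$ and $y\in U^-$ one has $\eta(xK^\alpha,yL^\beta)=\eta(x,y)\chi(\alpha,\beta)$. On $U^+_\beta\times U^-_{-\gamma}$ the form is nondegenerate if $\beta=\gamma$, and zero otherwise. The cross relation defining the double is
$$\eta(x_1,y_1)\,y_2x_2=x_1y_1\,\eta(x_2,y_2). \tag{2}$$

**(T) Lusztig isomorphisms** ([H, Theorem 6.11]). Suppose that $\chi$ has a finite root system. For $j\neq i$ let $m_{ij}$ be the least $m\ge 0$ with $(m+1)_{q_{ii}}(1-q_{ii}^mq_{ij}q_{ji})=0$. Define
$$s_i\alpha_i=-\alpha_i,\qquad s_i\alpha_j=\alpha_j+m_{ij}\alpha_i,\qquad r_i\chi=\chi\circ(s_i\times s_i).$$
Then $r_i\chi$ also has a finite root system. There is an algebra isomorphism $T_i:U(r_i\chi)\to U(\chi)$, acting on degrees by $s_i$, such that
$$T_i(K^\alpha L^\beta)=K^{s_i\alpha}L^{s_i\beta},\qquad T_i(E_i)=F_iL_i^{-1},\qquad T_i(F_i)=K_i^{-1}E_i.$$
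For $j\ne i$ one has $T_i(E_j)=u_{m_{ij}}$ and $T_i(F_j)\in\Bbbk^\times v_{m_{ij}}$. Here $u_0=E_j$, $v_0=F_j$, $\gamma_n=\alpha_j+n\alpha_i$, and
$$u_{n+1}=E_iu_n-\chi(\alpha_i,\gamma_n)\,u_nE_i,\qquad v_{n+1}=F_iv_n-\chi(\gamma_n,\alpha_i)\,v_nF_i. \tag{3}$$
This input says nothing about how $T_i$ interacts with $\Delta$ or $\eta$.

**(W) Reduced words** ([HY1], [CH, Proposition 2.12]). Let $(i_1,\dots,i_M)$ be a reduced word in the Weyl groupoid of $\chi$. Put $\chi_0=\chi$, $\chi_k=r_{i_k}\chi_{k-1}$ and $w_k=s_{i_1}\cdots s_{i_k}$, where $s_{i_k}$ is computed from $\chi_{k-1}$. The roots $\beta_k=w_{k-1}\alpha_{i_k}$ are positive.

If the word has maximal length, the $\beta_k$ list each positive root once, and $-w_M$ permutes the $\alpha_j$. (The last assertion follows because the $-w_M^{-1}\beta_k$ are the roots of the reversed word, so that $-w_MQ_+=Q_+$.)

### The theorem

Put $T_{(k)}=T_{i_1}\cdots T_{i_k}:U(\chi_k)\to U$ and
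$$E_{\beta_k}=T_{(k-1)}(E_{i_k}),\qquad F_{\beta_k}=T_{(k-1)}(F_{i_k}),\qquad q_k=\chi(\beta_k,\beta_k)=\chi_{k-1}(\alpha_{i_k},\alpha_{i_k}).$$
Let $\{x_a\}$ and $\{y_a\}$ be homogeneous dual bases of $U^+$ and $U^-$, each containing $1$. The *canonical element* is
$$\Theta=\sum_a x_a\otimes y_a=\sum_{\beta\in Q_+}\Theta_\beta,\qquad \Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}.$$

Give $u\otimes u'$ the *level* $\operatorname{ht}|u|$. We compute with formal series $\sum_{n\ge n_0}z_n$, where $z_n\in U\otimes U$ has level $n$. The *lowest term* of a series is its first nonzero $z_n$. If $\dim U^+<\infty$, all such series are finite.

Now suppose that $\dim U^+<\infty$. Let $\Gamma$ be a finite abelian group, with $g_i\in\Gamma$ and $\psi_j\in\widehat\Gamma$ such that $\psi_j(g_i)=q_{ij}$. The Drinfeld double of $U^+\#\Bbbk\Gamma$ is built from its pairing with $U^-\#\Bbbk\widehat\Gamma$, given by $\eta(xg,y\psi)=\eta(x,y)\psi(g)$. Its universal R-matrix $\mathcal R$ is the canonical element of this pairing. As in [AY], we write the negative half first. Put
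$$\delta_g=\frac1{|\Gamma|}\sum_{\psi\in\widehat\Gamma}\psi(g^{-1})\psi,\qquad \mathcal R_1=\sum_{g\in\Gamma}\delta_g\otimes g.$$

**Theorem 1.** *Let $\chi$ have a finite root system, and let $(i_1,\dots,i_M)$ be any reduced word of maximal length. Then $E_{\beta_k}\in U^+$, $F_{\beta_k}\in U^-$, and*
$$\Theta=\exp_{q_M}(-E_{\beta_M}\otimes F_{\beta_M})\cdots\exp_{q_1}(-E_{\beta_1}\otimes F_{\beta_1}). \tag{4}$$
*If $\dim U^+<\infty$, then for every $\Gamma$ as above,*
$$\mathcal R=\exp_{q_M}(-F_{\beta_M}\otimes E_{\beta_M})\cdots\exp_{q_1}(-F_{\beta_1}\otimes E_{\beta_1})\,\mathcal R_1. \tag{5}$$

Formula (5) is [AY, Theorem 4.9], except that the arXiv text has the sign $(-1)^{\operatorname{ht}\beta_k}$ in place of $-1$. Section 4 checks in an example that this correction is necessary.

## 3. The proof

By (1), the algebra maps $u\mapsto u\otimes L^{|u|}$ and $u\mapsto K^{-|u|}\otimes u$ have commuting images. So there is an algebra endomorphism $\Psi$ of $U\otimes U$ with
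$$\Psi(u\otimes1)=u\otimes L^{|u|},\qquad \Psi(1\otimes u)=K^{-|u|}\otimes u.$$
Define algebra maps $\Delta_L=\Psi\circ\Delta$ and $\Delta_K=\Delta^{\rm op}$. Both send $g\in G$ to $g\otimes g$, and
$$\begin{aligned}
\Delta_L(E_j)&=1\otimes E_j+E_j\otimes L_j,&\qquad \Delta_L(F_j)&=F_j\otimes1+K_j\otimes F_j,\\
\Delta_K(E_j)&=1\otimes E_j+E_j\otimes K_j,& \Delta_K(F_j)&=F_j\otimes1+L_j\otimes F_j.
\end{aligned}$$
By (1), $g\otimes g$ commutes with every $U_\beta\otimes U_{-\beta}$.

The first lemma is the standard characterization of $\Theta$; compare [T1], [L, Theorem 4.1.2] and [AY, Lemma 3.3]. It holds for every $\chi$.

**Lemma 1.** (a) *$\Theta\Delta_L(u)=\Delta_K(u)\Theta$ for all $u\in U$.*

(b) *Let $Z=\sum_{\beta\in Q_+} Z_\beta$, with $Z_\beta\in U^+_\beta\otimes U^-_{-\beta}$ and $Z_0=1\otimes1$. If $Z\Delta_L(F_j)=\Delta_K(F_j)Z$ for all $j$, then $Z=\Theta$.*

*Proof.* Let $\lambda_j,\rho_j\in\operatorname{End}U^+$ be the transposes under $\eta$ of left and right multiplication by $F_j$. Let $\lambda'_j,\rho'_j\in\operatorname{End}U^-$ be the transposes of left and right multiplication by $E_j$. For $x\in U^+$ and $y\in U^-$, relation (2) for the pairs $(x,F_j)$ and $(E_j,y)$ reads
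$$[x,F_j]=L_j\lambda_j(x)-\rho_j(x)K_j,\qquad [E_j,y]=\rho'_j(y)L_j-K_j\lambda'_j(y). \tag{6}$$
Applying a map to one factor of $\Theta$ is the same as applying its transpose to the other. Hence
$$\begin{aligned}
[\Theta,F_j\otimes1]&=(L_j\otimes F_j)\Theta-\Theta(K_j\otimes F_j),\\
[1\otimes E_j,\Theta]&=\Theta(E_j\otimes L_j)-(E_j\otimes K_j)\Theta.
\end{aligned}$$
This is (a) for $F_j$ and $E_j$. Since (a) also holds on $G$, it holds on $U$.

For (b), suppose $Z\ne\Theta$. Let $\sum_a z_a\otimes y_a$ be a nonzero component $Z_\beta-\Theta_\beta$ with $\operatorname{ht}\beta$ minimal. By minimality it commutes with every $F_j\otimes1$, so $[z_a,F_j]=0$. By (6) and the triangular decomposition, $\lambda_j(z_a)=0$. Thus $z_a$ is orthogonal to $\sum_jF_jU^-$, which contains $U^-_{-\beta}$ because $\beta\neq0$. So all $z_a$ vanish, a contradiction. ∎

Expanding $\Delta(E_i)^n$ gives $\lambda_i(E_i^n)=-(n)_{q_{ii}}E_i^{n-1}$, so $\eta(E_i^n,F_i^n)=(-1)^n(n)_{q_{ii}}!$. Hence $E_i^n$ and $F_i^n$ are nonzero exactly for $n<N(q_{ii})$, and
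$$\theta_i:=\sum_{n\ge0}\Theta_{n\alpha_i}=\exp_{q_{ii}}(-E_i\otimes F_i).$$

**Lemma 2.** *For all $z\in U(r_i\chi)$,*
$$\theta_i\,\Delta_L(T_iz)=\big((T_i\otimes T_i)\Delta_L(z)\big)\,\theta_i.$$

*Proof.* The elements $z$ satisfying this form a subalgebra containing $G$. So it suffices to prove, for $u=T_i(E_j)$, $v=T_i(F_j)$ and $\gamma=s_i\alpha_j$, that
$$\theta_i\Delta_L(u)=(1\otimes u+u\otimes L^\gamma)\,\theta_i,\qquad \theta_i\Delta_L(v)=(v\otimes1+K^\gamma\otimes v)\,\theta_i. \tag{7}$$
Let $\pi$ be the graded projection of $U$ onto $\bigoplus_{n\in\mathbb Z}U_{n\alpha_i}$. It is multiplicative on $U^+U^0$ and on $U^0U^-$, and
$$(\pi\otimes1)\Theta=(1\otimes\pi)\Theta=\theta_i.$$

*The case $j=i$.* Here $u=F_iL_i^{-1}$ and $v=K_i^{-1}E_i$, and the two brackets in (7) are $\Delta_K(u)$ and $\Delta_K(v)$. All tensor factors in the coproducts of $u$ and $v$ have degrees in $\mathbb Z\alpha_i$. So (7) follows by applying $\pi\otimes1$ to Lemma 1(a).

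*The case $j\ne i$, first equation.* For the elements $u_n$ of (3),
$$(\pi\otimes1)\Delta_K(u_n)=1\otimes u_n,\qquad (1\otimes\pi)\Delta_L(u_n)=u_n\otimes L^{\gamma_n}.$$
This is clear for $n=0$. In passing from $n$ to $n+1$, with $c=\chi(\alpha_i,\gamma_n)$, the only extra terms are
$$E_i\otimes(K_iu_n-c\,u_nK_i)\qquad\text{and}\qquad u_n\otimes(E_iL^{\gamma_n}-c\,L^{\gamma_n}E_i).$$
Both vanish by (1).

Each monomial of $u$ contains $E_j$ exactly once, and in each term of $\Delta_L(u)$ this letter goes to one of the two factors. Hence
$$\Delta_L(u)=P+u\otimes L^\gamma,\qquad P=(\pi\otimes1)\Delta_L(u).$$
Applying $\pi\otimes1$ to $\Theta\Delta_L(u)=\Delta_K(u)\Theta$ gives $\theta_iP=(1\otimes u)\theta_i$.

It remains to see that $u\otimes L^\gamma$ commutes with $E_i\otimes F_i$. The element $u=T_i(E_j)$ commutes with $T_i(F_i)=K_i^{-1}E_i$, so $E_iu=\chi(\alpha_i,\gamma)\,uE_i$. By (1), $F_iL^\gamma=\chi(\alpha_i,\gamma)^{-1}L^\gamma F_i$. The two scalars cancel.

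*The case $j\ne i$, second equation.* This is the mirror image. We have
$$(1\otimes\pi)\Delta_K(v_n)=v_n\otimes1,\qquad (\pi\otimes1)\Delta_L(v_n)=K^{\gamma_n}\otimes v_n,$$
because $L_iv_n=c'v_nL_i$ and $F_iK^{\gamma_n}=c'K^{\gamma_n}F_i$ for $c'=\chi(\gamma_n,\alpha_i)$. So $\Delta_L(v)=P'+K^\gamma\otimes v$, where $P'=(1\otimes\pi)\Delta_L(v)$. Applying $1\otimes\pi$ to Lemma 1(a) gives $\theta_iP'=(v\otimes1)\theta_i$.

Finally, $v$ commutes with $T_i(E_i)=F_iL_i^{-1}$, so $F_iv=\chi(\gamma,\alpha_i)\,vF_i$. By (1), $K^\gamma\otimes v$ therefore commutes with $E_i\otimes F_i$. ∎

The next lemma detects $U^\pm$ by the coproduct. A criterion in the same spirit, using integrable modules, is [T2, Proposition 2.1].

**Lemma 3.** *Let $u\in U$ be nonzero and homogeneous, and let $g\in G$. If the lowest term of $\Delta_L(u)$ is $1\otimes u$, then $u\in U^+$. If it is $u\otimes g$, then $u\in gU^-$.*

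*Proof.* Expand $u$ in the basis $\{x_ahy_b\}$ of $U$, where $h\in G$. The lowest terms of $\Delta_L(E_j)$ and $\Delta_L(F_j)$ are $1\otimes E_j$ and $F_j\otimes1$. So the lowest term of $\Delta_L(x_ahy_b)$ is $hy_b\otimes x_ah$.

These tensors are distinct members of a basis of $U\otimes U$, so they cannot cancel. The lowest term of $\Delta_L(u)$ therefore comes from exactly those terms of $u$ in which $\operatorname{ht}|y_b|\le0$ is least. Equivalently, these are the terms in which $\operatorname{ht}|x_a|\ge0$ is greatest.

In the first case the least value is $0$, so every term of $u$ contributes, and each has $hy_b=1$. In the second case the greatest value is $0$, so again every term contributes, and each has $x_ah=g$. ∎

**Proof of Theorem 1.** Put
$$\theta_{\beta_k}=\exp_{q_k}(-E_{\beta_k}\otimes F_{\beta_k}),\qquad X_k=\theta_{\beta_k}\cdots\theta_{\beta_1},\qquad X_0=1\otimes 1.$$
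The $\beta_k$ are positive, so $X_k$ is $1\otimes1$ plus terms of positive level. Hence it is invertible, and conjugation by it preserves lowest terms.

Take Lemma 2 for $\chi_{k-1}$ and $i_k$, and apply $T_{(k-1)}\otimes T_{(k-1)}$. This sends $\theta_{i_k}$ to $\theta_{\beta_k}$. (For infinite series, do this separately in each $Q$-degree of the first factor, where the sums are finite.) Induction on $k$ gives
$$X_k\,\Delta_L(T_{(k)}z)\,X_k^{-1}=(T_{(k)}\otimes T_{(k)})\Delta_L(z)\qquad(z\in U(\chi_k)).$$
For $u=T_{(k)}(E_j)$, $v=T_{(k)}(F_j)$ and $\gamma=w_k\alpha_j$, this says
$$X_k\Delta_L(u)X_k^{-1}=1\otimes u+u\otimes L^\gamma,\qquad X_k\Delta_L(v)X_k^{-1}=v\otimes1+K^\gamma\otimes v. \tag{8}$$

First take $k<M$ and $j=i_{k+1}$, so that $\gamma=\beta_{k+1}$ is positive. The lowest terms in (8) are $1\otimes u$ and $v\otimes1$. By Lemma 3, $E_{\beta_{k+1}}\in U^+$ and $F_{\beta_{k+1}}\in U^-$. Thus $X_M$ has the shape required in Lemma 1(b).

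Next take $k=M$. Given $l\in I$, choose $j$ with $\gamma=w_M\alpha_j=-\alpha_l$. Now the lowest term of the first equation in (8) is $u\otimes L_l^{-1}$. By Lemma 3, $u\in L_l^{-1}U^-_{-\alpha_l}$, so $u$ is a nonzero multiple of $F_lL_l^{-1}$. The right side of that equation is then $\Delta_K(u)$. Multiplying by $L_l\otimes L_l$, which commutes with $X_M$, gives
$$X_M\Delta_L(F_l)=\Delta_K(F_l)X_M\qquad\text{for all }l\in I.$$
By Lemma 1(b), $X_M=\Theta$. This is (4).

Finally, $\{x_ag\}$ and $\{y_a\delta_g\}$ are dual bases of the two halves of the finite double. Therefore
$$\mathcal R=\sum_{a,g}y_a\delta_g\otimes x_ag=\Big(\sum_a y_a\otimes x_a\Big)\mathcal R_1,$$
and (5) follows by exchanging the tensor factors in (4). ∎

## 4. PBW bases, duality and the sign

For $\mathbf n=(n_1,\dots,n_M)$ with $0\le n_k<N(q_k)$, put
$$E^{\mathbf n}=E_{\beta_M}^{n_M}\cdots E_{\beta_1}^{n_1},\qquad F^{\mathbf n}=F_{\beta_M}^{n_M}\cdots F_{\beta_1}^{n_1},\qquad c_{\mathbf n}=\prod_k(-1)^{n_k}(n_k)_{q_k}!.$$

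**Corollary.** *Under the hypotheses of (4), the $E^{\mathbf n}$ form a basis of $U^+$, the $F^{\mathbf n}$ form a basis of $U^-$, and $\eta(E^{\mathbf m},F^{\mathbf n})=\delta_{\mathbf m,\mathbf n}\,c_{\mathbf n}$.*

*Proof.* The proof that root vectors lie in $U^+$ used only the positivity of the $\beta_k$, so it applies to every reduced word. Linear independence of the $E^{\mathbf n}$ now follows by the usual induction on the length of the word. Namely,
$$T_{i_1}^{-1}(E^{\mathbf n})=E'\,(K_{i_1}^{-1}F_{i_1})^{n_1},$$
where $E'\in U^+(\chi_1)$ is the monomial with exponents $(n_2,\dots,n_M)$ for the word $(i_2,\dots,i_M)$. These products are independent by induction and the triangular decomposition.

Formula (4) says that $\Theta=\sum_{\mathbf n}c_{\mathbf n}^{-1}E^{\mathbf n}\otimes F^{\mathbf n}$. Hence every $x\in U^+$ satisfies
$$x=\sum_{\mathbf n}c_{\mathbf n}^{-1}\,\eta(x,F^{\mathbf n})\,E^{\mathbf n}.$$
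So the $E^{\mathbf n}$ span $U^+$. Taking $x=E^{\mathbf m}$ gives the pairing formula, and the $c_{\mathbf n}^{-1}F^{\mathbf n}$ form the dual basis. ∎

**The sign.** The corollary gives $\eta(E_{\beta_k},F_{\beta_k})=-1$, whereas [AY, Lemma 4.7] states $(-1)^{\operatorname{ht}\beta_k}$. Here is a direct check. In type $A_2$, with the word $(1,2,1)$,
$$E_{\beta_2}=E_1E_2-q_{12}E_2E_1,\qquad F_{\beta_2}=\frac{F_1F_2-q_{21}F_2F_1}{q_{12}q_{21}-1}.$$
The denominator is forced by $[E_{\beta_2},F_{\beta_2}]=K_1K_2-L_1L_2$. The axioms for $\eta$ give
$$\eta(E_{\beta_2},F_1F_2)=1-q_{12}q_{21},\qquad \eta(E_{\beta_2},F_2F_1)=0.$$
So $\eta(E_{\beta_2},F_{\beta_2})=-1$, although $\operatorname{ht}\beta_2=2$. The formula printed in [AY] becomes (5) when each $F_\beta$ in it is replaced by $(-1)^{\operatorname{ht}\beta-1}F_\beta$.

## 5. Highest weight modules

For completeness we also prove [AY, Theorem 3.7]. This is the standard argument of [T1], and it needs only (D) and Lemma 1(a). Here $\chi$ is arbitrary.

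For $r=1,2,3$, let $V_r=U^-v_r$ be a finite-dimensional $U$-module with $E_iv_r=0$ for all $i$, and $gv_r=\Lambda_r(g)v_r$ for $g\in G$. Put $V_r[\alpha]=U^-_{-\alpha}v_r$. Then $U_\mu V_r[\alpha]\subseteq V_r[\alpha-\mu]$, so $U_\mu$ kills $V_r$ when $\operatorname{ht}\mu$ is large. All the series below therefore act as finite sums.

For $r<s$, let $f_{rs}$ be the operator on $V_r\otimes V_s$ that acts on $V_r[\alpha]\otimes V_s[\beta]$ by the scalar
$$\chi(\beta,\alpha)\,\Lambda_r(K^{-\beta})\,\Lambda_s(L^\alpha).$$
As in [AY], the statement presupposes that this rule defines an operator. This is automatic when each sum $V_r=\sum_\alpha V_r[\alpha]$ is direct. Let $C_{rs}$ be the action of $\Theta$ on $V_r\otimes V_s$, and put $R_{rs}=C_{rs}f_{rs}^{-1}$.

**Theorem 2.**

1. *$C_{rs}$ is invertible, and its inverse is the action of $\sum_\beta(K^\beta\otimes1)(S\otimes1)\Theta_\beta$, where $S$ is the antipode.*
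2. *$R_{rs}\Delta(u)R_{rs}^{-1}=\Delta^{\rm op}(u)$ on $V_r\otimes V_s$, for all $u\in U$.*
3. *On $V_1\otimes V_2\otimes V_3$,*
$$(\Delta\otimes1)\Theta=C_{13}f_{13}^{-1}C_{23}f_{13},\qquad (1\otimes\Delta)\Theta=C_{13}f_{13}^{-1}C_{12}f_{13}.$$
4. *$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.*

*Proof.* By (1), $L^\mu$ acts on $V_s[\beta]$ by $\chi(\beta,\mu)\Lambda_s(L^\mu)$, and $K^{-\mu}$ acts on $V_r[\alpha]$ by $\chi(\mu,\alpha)\Lambda_r(K^{-\mu})$. Comparing with the scalars that define $f_{rs}$ gives
$$f_{rs}^{-1}\,z\,f_{rs}=\Psi(z)\qquad(z\in U\otimes U). \tag{9}$$
So part 2 is Lemma 1(a).

By the axioms for $\eta$, for $x\in U^+$ and $y\in U^-$,
$$\Delta(x)=\sum_{a,b}\eta(x,y_ay_b)\,x_aK^{|x_b|}\otimes x_b,\qquad \Delta(y)=\sum_{a,b}\eta(x_ax_b,y)\,y_b\otimes y_aL^{|x_b|}.$$
Therefore
$$(\Delta\otimes1)\Theta=\sum_{a,b}x_aK^{|x_b|}\otimes x_b\otimes y_ay_b,\qquad (1\otimes\Delta)\Theta=\sum_{a,b}x_ax_b\otimes y_b\otimes y_aL^{|x_b|}. \tag{10}$$
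Together with (9), this is part 3.

The antipode axiom, applied to the first equation of (10), gives
$$\sum_{a,b}K^{-|x_b|}S(x_a)x_b\otimes y_ay_b=1\otimes1.$$
Multiply the part with $|x_a|+|x_b|=\beta$ on the left by $K^\beta\otimes1$, and sum over $\beta$. This gives $\big(\sum_aK^{|x_a|}S(x_a)\otimes y_a\big)\Theta=1\otimes1$, which proves part 1.

For part 4, put $h=f_{13}f_{23}$. The operators $f_{rs}$ commute with each other. By (9), $h$ also commutes with $C_{12}$, since each $\Theta_\beta$ has total degree zero. So $h$ commutes with $R_{12}$. The first equation of (10), and the same equation with its first two factors exchanged, give
$$R_{13}R_{23}=\big((\Delta\otimes1)\Theta\big)h^{-1},\qquad R_{23}R_{13}=\big((\Delta^{\rm op}\otimes1)\Theta\big)h^{-1}.$$
By part 2, conjugation by $R_{12}$ carries the first expression to the second. ∎
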